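\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\twr{\mbox{\rm twr}}
\def\wt{\mbox{\rm wt}}

\title{Cliques versus powers of tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordered $k$-graph $P_n^{\ell}$ has vertices $v_1<\cdots<v_n$, and its edges are all $k$-sets that lie among $\ell+1$ consecutive vertices. It contains every ordered $k$-graph with $n$ vertices and bandwidth at most $\ell$. We prove that for all fixed $s\ge 3$ and $\ell\ge 2$, the ordered Ramsey number of the 3-uniform $s$-clique versus $P_n^{\ell}$ is $n^{s-2+o(1)}$. Thus the exponent in the cups-caps theorem of Erd\H os and Szekeres does not change when the short path is replaced by a clique and the long path by any fixed power. A polynomial bound was previously available only for the tight path itself, where it was conjectured by Mubayi and proved by Gishboliner, Jin and Sudakov with exponent $s^{\Theta(s)}$. As a consequence, we determine the tower height of the Ramsey number of a fixed clique versus $P_n^{\ell}$ in every uniformity.
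\end{abstract}

\section{Introduction}

The vertices of every hypergraph in this paper are linearly ordered, and copies must preserve the order. For $k$-graphs $F_1$ and $F_2$, the Ramsey number $r_k(F_1,F_2)$ is the least $N$ for which each red/blue coloring of $\binom{[N]}{k}$ has a red $F_1$ or a blue $F_2$. As in~\cite{M}, we write $r_k(s,F)$ when the first $k$-graph is a clique on $s$ vertices. The uniformity is left out of the names of hypergraphs, since it can be read from the subscript of $r$.

The $k$-uniform tight path $P_n$ has $n$ vertices, and its edges are the sets of $k$ consecutive vertices. The cups-caps argument of Erd\H os and Szekeres~\cite{ES} gives
\begin{equation}\label{cups}
r_3(P_s,P_n)=\binom{n+s-4}{s-2}+1,
\end{equation}
which has order $n^{s-2}$ for fixed $s$. The argument relies on the fact that a single edge suffices to extend a path, and it breaks down when either path is made denser. Mubayi~\cite{M} proved that $r_3(4,P_n)<n^{21}$ for large $n$, and posed as his main open problem that $r_3(s,P_n)$ is polynomial in $n$ for every fixed $s$. Mubayi and Suk~\cite{MS} found a quasipolynomial bound, and Gishboliner, Jin and Sudakov~\cite{GJS} solved the problem with an exponent of size $s^{\Theta(s)}$. We consider what happens when the long path is made denser as well.

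\begin{definition}
For $\ell\ge k-1$, the \emph{power} $P_n^{\ell}$ of the $k$-uniform tight path has vertices $v_1<\cdots<v_n$ and all edges $v_{i_1}\cdots v_{i_k}$ with $i_1<\cdots<i_k\le i_1+\ell$. A $k$-graph on $n$ vertices has \emph{bandwidth} at most $\ell$ if it is contained in $P_n^{\ell}$.
\end{definition}

In particular $P_n^{k-1}=P_n$. For graphs, these powers have received much attention. Answering a question of Conlon, Fox, Lee and Sudakov~\cite{CFLS}, Balko, Cibulka, Kr\'al and Kyn\v cl~\cite{BCKK} showed that $r_2(P_n^{\ell},P_n^{\ell})$ is polynomial in $n$. The exponent was lowered in~\cite{M,GJS,GJJ}. Recently Chen, Chen and Ma~\cite{CCM} proved that the Ramsey number with $q$ colors is $n^{q+o(1)}$; they also report a proof for two colors by Le.

For triples and $\ell\ge 3$, the only upper bounds on $r_3(s,P_n^{\ell})$ that we know of are exponential in a power of $n$, even when $s=4$. We believe that the question of a polynomial bound was first raised in~\cite{GJS}. Our main result gives such a bound, with the best possible exponent.

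\begin{theorem}\label{main}
For all fixed $s\ge 3$ and $\ell\ge 2$,
$$r_3(s,P_n^{\ell})=n^{s-2+o(1)}.$$
Consequently $r_3(s,H)\le n^{s-2+o(1)}$ for every $3$-graph $H$ with $n$ vertices and bounded bandwidth.
\end{theorem}

Theorem~\ref{main} also contains the bound $n^{q+o(1)}$ for graphs. Given a coloring $\chi$ of pairs with colors from $[q]$, color the triple $x<y<z$ red if $\chi(xy)<\chi(yz)$, and blue otherwise. There is no red clique of size $q+2$. Along a blue $P_{qn+2}^{\ell+1}$ the colors of consecutive pairs never increase, so some $n+1$ successive pairs have the same color $c$. For inner vertices $v_i,v_j$ of this stretch with $i<j\le i+\ell$, we have $c=\chi(v_{i-1}v_i)\ge\chi(v_iv_j)\ge\chi(v_jv_{j+1})=c$. These $n$ vertices therefore span a copy of the graph $P_n^{\ell}$ in color $c$.

A standard argument carries Theorem~\ref{main} to higher uniformities. Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. It is shown in~\cite{M} that $r_k(k+1,P_n)$ lies between $\twr_{k-2}(n^c)$ and $\twr_{k-2}(n^{62})$. The same tower height is correct for all cliques and all powers.

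\begin{theorem}\label{tower}
Fix $s>k\ge 4$ and $\ell\ge k-1$. There is $c>0$ such that for $n$ large,
$$\twr_{k-2}(n^{c})<r_k(s,P_n^{\ell})\le\twr_{k-2}\left(n^{3(s-k+1)+o(1)}\right).$$
\end{theorem}

Finally, we record two limits of Theorem~\ref{main}, both of which follow quickly from known results. Bounded bandwidth cannot be relaxed to bounded degree. Also, powers no longer behave like paths when $s$ grows with $n$, since $r_3(P_n,P_n)<4^n$ by~(\ref{cups}).

\begin{theorem}\label{limits}
There is $c>0$ such that the following hold for $n$ large.

{\rm (a)} If $n$ is even, then some $3$-graph $H$ with $n$ vertices and maximum degree at most $5$ satisfies $r_3(6,H)\ge n^{c\log n/\log\log n}$.

{\rm (b)} $r_3(P_n,P_n^{3})\ge n^{cn}$.
\end{theorem}

Part (b) is essentially a reduction of Suk and Zeng~\cite{SZ}, combined with the recent lower bound for multicolor Ramsey numbers of triangles. It shows that ordered $3$-graphs of bounded degree can have superexponential Ramsey numbers, as asked by Balko and Vizer~\cite{BV}. We do not know whether $r_3(P_n^{\ell},P_n^{\ell})\le n^{O(n)}$ for fixed $\ell$, or whether the factor $n^{o(1)}$ in Theorem~\ref{main} can be replaced by a constant.

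The proof of Theorem~\ref{main} starts, as in~\cite{MS,GJS}, by labeling each small blue clique with the length of the longest blue power that ends there. We also borrow from~\cite{GJS,GJJ} the idea of using cliques much larger than $\ell$, and we use dependent random choice (see~\cite{FS}). There are two main new steps. The first turns information about labels of $\ell$-sets into information about pairs, by means of what we call free graphs (Definition~\ref{freedef}). This lets us join a red clique associated with high labels to one associated with low labels. The second step obtains the exact exponent by counting multisets of at most $s-2$ labels. That count is modeled on Pajor's proof of the Sauer-Shelah lemma~\cite{P} and on the proof of~(\ref{cups}) by Moshkovitz and Shapira~\cite{MSh}.

\section{Proof of Theorem~\ref{main}}

The lower bound follows from~(\ref{cups}). For the upper bound, fix $s\ge 3$ and $\ell\ge 2$, let $n$ be large, and put
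$$m=\ell s^2.$$
Consider a red/blue coloring of $\binom{[N]}{3}$ with no red clique of size $s$ and no blue $P_n^{\ell}$. All constants may depend on $s$ and $\ell$, but never on $n$, $N$ or the coloring. A set of at most two vertices counts as both a red and a blue clique. We write $A<B$ if every vertex of $A$ is smaller than every vertex of $B$.

For a blue clique $K$ of size $\ell$, its \emph{label} $f(K)\in[n]$ is the largest $j$ such that $K$ is the set of the last $\ell$ vertices of a blue $P_j^{\ell}$. For $\ell$-sets $K$ and $K'$,
\begin{equation}\label{inc}
\hbox{if $K<K'$ and $K\cup K'$ is a blue clique, then $f(K)<f(K')$.}
\end{equation}
Indeed, when we append $K'$ to a blue power ending in $K$, every new edge lies in $K\cup K'$.

\begin{definition}\label{freedef}
Let $I\subset[n]$ be an interval and let $R\ge\ell$. An \emph{$I$-block} is a blue clique with at least $\ell$ vertices, all of whose $\ell$-subsets have labels in $I$. A graph on a subset of $[N]$ is \emph{$(I,R)$-free} if no $I$-block with $R$ vertices is a clique of the graph. For nonempty $S\subset[N]$, let $g_R(S,I)$ be the largest $j$ such that every $(I,R)$-free graph on $S$ has an independent set which is a red clique of size $j+1$.
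\end{definition}

Every subset of an $I$-block with at least $\ell$ vertices is again an $I$-block. It follows that
\begin{equation}\label{mono}
0\le g_{R'}(S',I')\le g_R(S,I)\le s-2\qquad\hbox{whenever $\emptyset\ne S'\subset S$, \ $I'\subset I$, \ $R'\ge R$.}
\end{equation}
It also follows, by Ramsey's theorem, that a union of $t$ graphs that are $(I,R)$-free is $(I,R')$-free for some $R'$ depending only on $R$ and $t$.

Our free graphs arise as follows. Let ${\cal A}$ be a family of disjoint nonempty sets of vertices. Define a graph $G_{\cal A}$ on the remaining vertices by joining $v$ and $v'$ if at least $\ell$ members of ${\cal A}$ contain a vertex $x$ for which $xvv'$ is blue. For a set $Z$ of vertices, $G_Z$ denotes this graph for the family of singletons of $Z$. A \emph{transversal} of ${\cal A}$ consists of one vertex from each member.

\begin{lemma}\label{force}
There is a constant $R_0\ge\ell$ with the following property. Let $C\subset[n]$ be an interval, and let ${\cal A}$ consist of at most $m^2$ disjoint nonempty sets, each of size at most $s$, with union $A$. Suppose that every transversal of ${\cal A}$ forms a $C$-block together with any one vertex of a set $U$.

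{\rm (a)} If $A<U$, then $G_{\cal A}[U]$ is $([1,\min C],R_0)$-free.

{\rm (b)} If $U<A$, then $G_{\cal A}[U]$ is $([\max C,n],R_0)$-free.
\end{lemma}

\proof Suppose that a blue clique of size $R_0$ in $U$ is also a clique of $G_{\cal A}$. Color each of its pairs $vv'$ with an $\ell$-set $X$, contained in a transversal of ${\cal A}$, such that $xvv'$ is blue for all $x\in X$. At most $(m^2s)^{\ell}$ colors occur. If $R_0$ is large enough, then Ramsey's theorem gives an $\ell$-subset $K$ of the blue clique whose pairs all have the same color $X$.

We claim that $X\cup K$ is a blue clique. The triples inside $K$ are blue. Those with exactly two vertices in $K$ are blue by the choice of $X$, and those with at most one vertex in $K$ lie in a $C$-block. Moreover $f(X)\in C$. By~(\ref{inc}), we have $f(K)>\min C$ in case (a) and $f(K)<\max C$ in case (b). \qed
\bigskip

From now on, a \emph{partition} means a partition of $[n]$ into intervals. Given intervals $C\subset I$, write
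$$I^+_C=I\cap[\max C,n]\qquad\hbox{and}\qquad I^-_C=I\cap[1,\min C].$$
The next lemma is where two red cliques are joined.

\begin{lemma}\label{split}
For all $u\ge1$, $R\ge\ell$ and $0<\epsilon<1$ there are constants $R'\ge R$ and $y_0$ such that the following holds. Let ${\cal C}$ be a partition with at most $u$ parts, and let $Y\subset[N]$ with $|Y|\ge y_0$. Then there is $C\in{\cal C}$ with $|C|\ge 2$ such that, for every interval $I\supset C$, there are sets $Y^+,Y^-\subset Y$ of size at least $|Y|^{1-\epsilon}$ with
$$g_{R'}(Y^+,I^+_C)+g_{R'}(Y^-,I^-_C)+1\le g_R(Y,I).$$
\end{lemma}

\proof Put $y=|Y|$, $t=\lceil 2s/\epsilon\rceil$ and $t_i=t^{m+1-i}$ for $0\le i\le m$. Choose $R'\ge R$ so that, for every interval $J$, a union of at most $t_1+1$ graphs that are $(J,\max\{R,R_0\})$-free is $(J,R')$-free.
\medskip

{\bf The choice of $C$.}
Let $Q\ge m+m^2$ be such that every graph on $Q$ vertices has a clique of size $R$ or an independent set of size $m+m^2$. There is no red clique of size $s$, so there is a constant $Q'$ such that any $Q'$ vertices contain a blue clique of size $uQ$. Cut such a clique into $u$ consecutive segments of size $Q$. By~(\ref{inc}), all labels in one segment are smaller than all labels in the next. So each of the at most $u-1$ boundaries between parts of ${\cal C}$ separates labels within at most one segment. Hence some segment is a $C$-block for some $C\in{\cal C}$.

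Fix $C\in{\cal C}$ such that at least a $1/u$ fraction of the $Q'$-subsets of $Y$ contain a $C$-block of size $Q$. Since $Q\ge2\ell$, we have $|C|\ge2$ by~(\ref{inc}).

Now fix $I\supset C$, and abbreviate $I^{\pm}=I^{\pm}_C$. Let $a^{\pm}$ be the minimum of $g_{R'}(Y',I^{\pm})$ over all $Y'\subset Y$ with $|Y'|\ge y^{1-\epsilon}$. Let $G$ be any $(I,R)$-free graph on $Y$. It suffices to find a red clique of size $a^++a^-+2$ that is independent in $G$.

Let ${\cal H}$ be the family of $C$-blocks of size $m+m^2$ in $Y$ that are independent in $G$. We write its members as increasing tuples $(x_1,\ldots,x_m,Z)$, where $Z$ lists the last $m^2$ vertices. The \emph{density} of a set of $j$-tuples from $Y$ is its size divided by $y^j$. As $G$ is $(I,R)$-free, every $C$-block of size $Q$ in $Y$ contains a member of ${\cal H}$. Double counting gives
$$|{\cal H}|\ge\frac1u\binom{y}{m+m^2}\Big/\binom{Q'}{m+m^2},$$
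so the density of ${\cal H}$ is at least a positive constant.
\medskip

{\bf The left clique.}
We prepare $m$ candidates for the left part of our red clique. Given nonempty sets $A_1,\ldots,A_i$, let ${\cal H}_i$ be the set of tuples $(x_{i+1},\ldots,x_m,Z)$ such that
\begin{itemize}
\item $(x_1,\ldots,x_m,Z)\in{\cal H}$ for all $x_1\in A_1,\ldots,x_i\in A_i$, and
\item each of $A_1,\ldots,A_i$ is independent in $G_Z$.
\end{itemize}
We will successively choose red cliques $A_1,\ldots,A_m$ of size $a^++1$, each independent in $G$, so that ${\cal H}_i$ has density at least $y^{-s/t_i}$. The family ${\cal H}_0={\cal H}$ has this density when $y$ is large.

Suppose that $A_1,\ldots,A_{i-1}$ have been chosen. For $\omega=(x_{i+1},\ldots,x_m,Z)\in Y^{m-i+m^2}$, put
$$U_{\omega}=\{x\in Y:(x,\omega)\in{\cal H}_{i-1}\}\qquad\hbox{and}\qquad G_{\omega}=G_Z[U_{\omega}].$$
If $x\in U_{\omega}$, then $x<Z$ and $\{x\}\cup Z$ is a $C$-block. So $G_{\omega}$ is $(I^+,R_0)$-free by Lemma~\ref{force}(b). Once $A_i$ is chosen, we will have $\omega\in{\cal H}_i$ exactly when $A_i$ is contained in $U_{\omega}$ and is independent in $G_{\omega}$.

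Pick $\omega_1,\ldots,\omega_{t_i}\in Y^{m-i+m^2}$ uniformly and independently, and let $U=\bigcap_j U_{\omega_j}$. By convexity,
$${\mathbb E}|U|\ge y\left(y^{-s/t_{i-1}}\right)^{t_i}=y^{1-s/t}\ge y^{1-\epsilon/2}.$$
Therefore $|U|\ge y^{1-\epsilon}$ with probability at least $y^{-\epsilon/2}-y^{-\epsilon}\ge 1/y$. Suppose that this happens. The union of $G$ and the graphs $G_{\omega_j}$, restricted to $U$, is $(I^+,R')$-free. By the definition of $a^+$, the set $U$ contains a red clique of size $a^++1$ that is independent in all of these graphs.

Since $a^++1\le s-1$, there are at most $y^{s-1}$ possibilities for this clique. So one fixed red clique $A_i$, independent in $G$, serves with probability at least $y^{-s}$. With this choice, $\omega_1,\ldots,\omega_{t_i}$ all lie in ${\cal H}_i$ with probability at least $y^{-s}$. Thus ${\cal H}_i$ has density at least $y^{-s/t_i}$, as required.
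\medskip

{\bf The right clique.}
The family ${\cal H}_m$ has density at least $y^{-\epsilon/2}$. In particular it is nonempty, so $A_1<\cdots<A_m$. Let $W$ be the set of vertices that belong to some $Z\in{\cal H}_m$ and form a red triple with every pair that lies within one of the $A_i$.

There are at most $m\binom s2$ such pairs. For $Z\in{\cal H}_m$, each of them is a nonedge of $G_Z$, and so forms a blue triple with fewer than $\ell$ vertices of $Z$. As $m\binom s2\ell<m^2$, every $Z\in{\cal H}_m$ meets $W$. Consequently
$$|W|\ge y^{1-\epsilon/2}/m^2\ge y^{1-\epsilon}.$$

Let ${\cal A}=\{A_1,\ldots,A_m\}$. We have $A_m<W$, and any transversal of ${\cal A}$ together with any vertex of $W$ lies in a member of ${\cal H}$. By Lemma~\ref{force}(a), the union of $G[W]$ and $G_{\cal A}[W]$ is $(I^-,R')$-free. So $W$ contains a red clique $B$ of size $a^-+1$ that is independent in both graphs.

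For each pair in $B$, fewer than $\ell$ of the sets $A_i$ contain a vertex that forms a blue triple with it. Since $\binom s2\ell<m$, there is an $i$ for which all triples with one vertex in $A_i$ and two in $B$ are red. The triples with two vertices in $A_i$ and one in $B$ are red because $B\subset W$. Finally, every pair in $A_i\times B$ lies in a member of ${\cal H}$, so it is not an edge of $G$. Thus $A_i\cup B$ is a red clique of size $a^++a^-+2$ that is independent in $G$. \qed
\bigskip

Next we arrange that the two sets $Y^+$ and $Y^-$ coincide and do not depend on $I$. For a partition ${\cal C}$, a \emph{${\cal C}$-interval} is a union of consecutive parts of ${\cal C}$.

\begin{lemma}\label{stable}
For all $u\ge1$, $R\ge\ell$ and $0<\epsilon<1$ there are constants $R'\ge R$ and $y_0$ such that the following holds. Let ${\cal C}$ be a partition with at most $u$ parts, and let $Y\subset[N]$ with $|Y|\ge y_0$. Then there are $S\subset Y$ with $|S|\ge|Y|^{1-\epsilon}$ and $C\in{\cal C}$ with $|C|\ge2$ such that
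$$g_{R'}(S,I^+_C)+g_{R'}(S,I^-_C)+1\le g_R(Y,I)$$
for every ${\cal C}$-interval $I\supset C$.
\end{lemma}

\proof Put $T=4u^2s$ and $R_1=R$. For $1\le i\le T$, let $R_{i+1}$ be the constant that Lemma~\ref{split} provides for the parameters $u,R_i,\epsilon/T$. Put $R'=R_{T+1}$.

Let ${\cal E}$ be the set of intervals whose two endpoints are endpoints of parts of ${\cal C}$, and define
$$\sigma_i(S)=\sum_{J\in{\cal E}}g_{R_i}(S,J).$$
As $|{\cal E}|\le4u^2$, this is a nonnegative integer less than $T$. Start with $Y_1=Y$. As long as possible, choose $Y_{i+1}\subset Y_i$ with $|Y_{i+1}|\ge|Y_i|^{1-\epsilon/T}$ and $\sigma_{i+1}(Y_{i+1})<\sigma_i(Y_i)$. The process stops at a set $S=Y_i$ with $i\le T$, and $|S|\ge|Y|^{(1-\epsilon/T)^T}\ge|Y|^{1-\epsilon}$.

By~(\ref{mono}) and the stopping rule, $g_{R_{i+1}}(S',J)=g_{R_i}(S,J)$ for all $J\in{\cal E}$ and all $S'\subset S$ with $|S'|\ge|S|^{1-\epsilon/T}$. If $y_0$ is large enough, we may apply Lemma~\ref{split} to $S$ with parameters $u,R_i,\epsilon/T$. Let $C$ be the resulting part. For every ${\cal C}$-interval $I\supset C$, both $I_C^+$ and $I_C^-$ lie in ${\cal E}$, and so
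$$g_{R_i}(S,I^+_C)+g_{R_i}(S,I^-_C)+1\le g_{R_i}(S,I).$$
The lemma follows from~(\ref{mono}). \qed
\bigskip

We now turn to the count that produces the exponent. Fix a small constant $0<\delta<1$ and put $\Lambda=n^{\delta}$. For a multiset $\phi$ of elements of $[n]$, let $|\phi|$ be its size and let $\phi(I)$ be the number of its elements in $I$, both counted with multiplicity.

\begin{definition}
Given a nonempty set $X\subset[N]$, an integer $R\ge\ell$ and a partition ${\cal J}$, let $\Phi(X,R,{\cal J})$ be the family of multisets $\phi$ such that $\phi(I)\le g_R(X,I)$ for every ${\cal J}$-interval $I$. The \emph{weight} of a family $\Psi$ of multisets is $\wt(\Psi)=\sum_{\phi\in\Psi}\Lambda^{|\phi|}$.
\end{definition}

The empty multiset always lies in $\Phi(X,R,{\cal J})$, and taking $I=[n]$ shows that every member has at most $s-2$ elements. Hence
\begin{equation}\label{range}
1\le\wt(\Phi(X,R,{\cal J}))\le2(n\Lambda)^{s-2}.
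\end{equation}
The next lemma says that the weight can be reduced at almost the same rate as the number of vertices.

\begin{lemma}\label{round}
For all $p\ge1$ and $R\ge\ell$ there is a constant $R'\ge R$ such that the following holds for $n$ large. Suppose that $\Lambda^3\le|X|\le n^s$ and that ${\cal J}$ has at most $p$ parts. Then there are $X'\subset X$ and a partition ${\cal J}'$ with at most $p+2s$ parts such that
$$|X'|\ge\frac{|X|}{\Lambda^{1+\delta}}\qquad\hbox{and}\qquad\wt(\Phi(X',R',{\cal J}'))\le\frac{s}{\Lambda}\,\wt(\Phi(X,R,{\cal J})).$$
\end{lemma}

One application of Lemma~\ref{stable} costs a small power of $n$, and it will reduce the weight by only a constant factor. So we cannot afford to pass to the set $S$ each time. Instead we keep a union of many such sets, and select among them only at the end. By then all but $s-1$ of the applications will have been superseded by later ones.

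\proof Write $\Phi=\Phi(X,R,{\cal J})$. Choose an integer $b$ so large that $u=2sb+p+2s$ satisfies $2u\le b^{1+\delta/2}$. Put $\epsilon=\delta^2/(8s^2)$ and $L=2n^{s\epsilon}$, and let $R'$ be given by Lemma~\ref{stable} for $u,R,\epsilon$.

For an interval $D$ contained in a part of ${\cal J}$, call a nonempty set $S\subset X$ a \emph{$D$-set} if
\begin{equation}\label{dset}
g_{R'}(S,I^+_D)+g_{R'}(S,I^-_D)+1\le g_R(X,I)\qquad\hbox{for every ${\cal J}$-interval $I\supset D$.}
\end{equation}
By~(\ref{mono}), a nonempty subset of a $D$-set is a $D$-set.

We maintain a set $Y\subset X$ and a family ${\cal D}$ of disjoint intervals, each contained in a part of ${\cal J}$, such that
\begin{equation}\label{cover}
\hbox{for every $D\in{\cal D}$, the set $Y$ is covered by at most $L$ $D$-sets.}
\end{equation}
At every stage, $\Psi$ denotes the family of those $\phi\in\Phi$ that meet all members of ${\cal D}$. Initially $Y=X$ and ${\cal D}=\emptyset$, so $\Psi=\Phi$.
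\medskip

{\bf One step.}
As long as $\wt(\Psi)>\wt(\Phi)/\Lambda$, we do the following. Note that $\Psi$ is nonempty, which forces $|{\cal D}|\le s-2$.

Let the \emph{load} of $c\in[n]$ be the total weight of the members of $\Psi$ that contain $c$. The loads sum to at most $(s-2)\wt(\Psi)$. Scan $[n]$ from left to right, and mark an element whenever the load accumulated since the previous mark, including its own, exceeds $\wt(\Psi)/b$. At most $(s-2)b$ elements are marked. Take the partition whose parts are the marked singletons and the maximal intervals of unmarked elements. Cut it further at the ends of all members of ${\cal J}$ and ${\cal D}$. The resulting partition ${\cal C}$ has at most $u$ parts, and every part with at least two elements has total load at most $\wt(\Psi)/b$.

Apply Lemma~\ref{stable} with ${\cal C}$ repeatedly to the part of $Y$ that is not yet covered, until at least half of $Y$ is covered. (We check below that $Y$ is large enough for this.) We obtain disjoint sets of size at least $|Y|^{1-\epsilon}/2$, so there are at most $2|Y|^{\epsilon}\le L$ of them. Every ${\cal J}$-interval is a ${\cal C}$-interval, so each of these sets is a $C$-set for some $C\in{\cal C}$ with $|C|\ge2$. For some such $C$, the corresponding sets cover at least $|Y|/(2u)$ vertices. Replace $Y$ by their union.

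The interval $C$ is either contained in one member of ${\cal D}$ or disjoint from all of them. Delete that member if it exists, and add $C$ to ${\cal D}$. Then~(\ref{cover}) still holds. The new family $\Psi$ consists of the members of the old one that meet $C$, so its weight is at most $1/b$ times the old weight.
\medskip

{\bf The end of the process.}
If a $j$th step is performed, then $b^{j-1}<\Lambda$. Therefore the process stops, and at all times
$$|Y|\ge\frac{|X|}{(b\Lambda)^{1+\delta/2}}\ge\Lambda.$$
For $n$ large, this justifies our uses of Lemma~\ref{stable}. At the end we have $|{\cal D}|\le s-1$ and $\wt(\Psi)\le\wt(\Phi)/\Lambda$. By~(\ref{cover}) and the pigeonhole principle, some $X'\subset Y$ with $|X'|\ge|Y|/L^s$ is a $D$-set for every $D\in{\cal D}$. As $L^s=2^s\Lambda^{\delta/8}$, we have $|X'|\ge|X|/\Lambda^{1+\delta}$ for $n$ large.

Obtain ${\cal J}'$ by cutting ${\cal J}$ at the ends of the members of ${\cal D}$, and let $\Phi'=\Phi(X',R',{\cal J}')$. Then ${\cal J}'$ has at most $p+2s$ parts, and $\Phi'\subset\Phi$ by~(\ref{mono}).
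\medskip

{\bf Claim.} Every $\phi\in\Phi'\setminus\Psi$ can be obtained from a member of $\Phi$ by deleting one element.
\medskip

{\bf Proof of Claim.} Since $\phi\in\Phi\setminus\Psi$, it misses some $D\in{\cal D}$. Let $\psi$ be obtained from $\phi$ by adding one element of $D$, and let $I$ be a ${\cal J}$-interval. If $I$ is disjoint from $D$, then $\psi(I)=\phi(I)\le g_R(X,I)$. Otherwise $I\supset D$. The portions of $I$ above and below $D$ are empty or are ${\cal J}'$-intervals, and they lie in $I_D^+$ and $I_D^-$ respectively. Using $\phi\in\Phi'$, then~(\ref{mono}), and then~(\ref{dset}), we get
$$\psi(I)=\phi(I\setminus D)+1\le g_{R'}(X',I^+_D)+g_{R'}(X',I^-_D)+1\le g_R(X,I).$$
Thus $\psi\in\Phi$, which proves the Claim.
\medskip

Deleting an element from a member of $\Phi$ can be done in at most $s-2$ ways, and it divides the weight by $\Lambda$. Therefore
$$\wt(\Phi')\le\wt(\Psi)+\frac{s-2}{\Lambda}\wt(\Phi)\le\frac{s}{\Lambda}\wt(\Phi),$$
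and the lemma is proved. \qed
\bigskip

{\bf Proof of Theorem~\ref{main}.}
Put $h=\lceil(s-2)/\delta\rceil+s-1$ and $N=\lceil\Lambda^{(1+\delta)h+3}\rceil$. Then $N=n^{s-2+O(\delta)}$, and $N\le n^s$ when $\delta$ is small and $n$ is large. Suppose that $\binom{[N]}{3}$ has a coloring with no red clique of size $s$ and no blue $P_n^{\ell}$.

Starting with $X=[N]$, $R=\ell$ and the partition with one part, apply Lemma~\ref{round} $h$ times in succession. The current set always has at least $\Lambda^3$ vertices. The values of $p$ and $R$ that occur do not depend on $n$, so all $h$ applications are valid for $n$ large. By~(\ref{range}) and the inequality $\Lambda^h\ge n^{s-2}\Lambda^{s-1}$, the final weight is at most
$$2(n\Lambda)^{s-2}\left(\frac{s}{\Lambda}\right)^h\le\frac{2s^h}{\Lambda}<1.$$
This contradicts~(\ref{range}). Hence $r_3(s,P_n^{\ell})\le n^{s-2+O(\delta)}$ for $n$ large, and $\delta$ can be arbitrarily small. \qed

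\section{Proof of Theorem~\ref{tower}}

The lower bound follows from $r_k(s,P_n^{\ell})\ge r_k(k+1,P_n)>\twr_{k-2}(n^c)$. The last inequality is in~\cite{M}, where it is deduced from~\cite{MSW,MSh}.

For the upper bound we use the following result of Erd\H os and Rado~\cite{ER}. For $M$ large, every red/blue coloring of the $k$-subsets of $[2^{M^{k-1}}]$ has vertices $v_1<\cdots<v_{M+1}$ among which the color of a $k$-set depends only on its $k-1$ smallest elements. Take $M=r_{k-1}(s-1,P_n^{\ell})$, and give each $(k-1)$-subset of $\{v_1,\ldots,v_M\}$ the color of its union with $v_{M+1}$. A red clique of size $s-1$ in this coloring, together with $v_{M+1}$, is a red $k$-uniform clique of size $s$. The vertices of a blue $(k-1)$-uniform $P_n^{\ell}$ span a blue $k$-uniform $P_n^{\ell}$. Thus
$$r_k(s,P_n^{\ell})\le2^{r_{k-1}(s-1,P_n^{\ell})^{k-1}}.$$
We iterate this, starting from the bound $r_3(s-k+3,P_n^{\ell})\le n^{s-k+1+o(1)}$ of Theorem~\ref{main}. The first step triples the exponent of $n$, and the powers arising in later steps are absorbed by the $o(1)$ term. \qed

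\section{Proof of Theorem~\ref{limits}}

{\bf Proof of Theorem~\ref{limits} (a).}
It is proved in~\cite{BCKK,CFLS} that for even $n$ there is an ordered graph matching $M$ on $[n]$ with $r_2(M,M)\ge n^{c\log n/\log\log n}$. Let $H$ consist of the 3-uniform tight path on $[n]$ together with the triples $\{i,i+1,j\}$ for all $ij\in M$ with $j\ge i+2$. Its maximum degree is at most $5$.

Take a 2-coloring $\chi$ of the pairs of $r_2(M,M)-1$ vertices with no monochromatic $M$. Color a triple blue if it is a monochromatic triangle of $\chi$, and red otherwise. Any six vertices contain a blue triple. In a blue copy of $H$, the tight path forces all pairs of consecutive vertices to have the same color under $\chi$, and the other triples force every edge of $M$ to have that color too. So there is no blue copy of $H$. \qed
\bigskip

{\bf Proof of Theorem~\ref{limits} (b).}
Let $r(3;q)$ be the $q$-color Ramsey number of the triangle. A recent theorem of OpenAI (see~\cite{St}) states that $r(3;q)\ge(c'q^{1/3}/\log q)^q$ for an absolute constant $c'>0$. Put $q=\lfloor(n-2)/3\rfloor$. Let $\chi$ be a coloring of the pairs of $r(3;q)-1$ vertices with colors from $[q]$ and no monochromatic triangle. Color $x<y<z$ red if $\chi(xy)<\chi(yz)$, and blue otherwise. A red $P_n$ would need $n-1>q$ different colors.

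Suppose that $v_1<\cdots<v_n$ is a blue $P_n^3$, and let $c_i=\chi(v_iv_{i+1})$. Then $c_1\ge c_2\ge\cdots\ge c_{n-1}$. The blue triples $v_iv_{i+1}v_{i+3}$ and $v_{i+1}v_{i+3}v_{i+4}$ give $c_i\ge\chi(v_{i+1}v_{i+3})\ge c_{i+3}$. So $c_i=c_{i+3}$ would make $v_{i+1}v_{i+2}v_{i+3}$ a monochromatic triangle. It follows that $c_1>c_4>\cdots>c_{3q+1}$, which is impossible with $q$ colors. Hence $r_3(P_n,P_n^3)\ge r(3;q)\ge n^{cn}$. \qed

\end{document}
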